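\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Kr}{Kr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hD}{\widehat{D}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{Integrally closed power series rings\\ and star operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Fontana, Jara and Santos studied the ascent and descent of the Pr\"ufer
$\star$--multiplication property along algebraic field extensions. In the passage from a domain $D$
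to $D[[X]]$, even the first requirement for that property, being integrally closed, can be lost. In
1966 Ohm showed that the integral closedness of $D[[X]]$ lies strictly between two classical
properties of $D$. We find the exact condition: $D[[X]]$ is integrally closed if and only if $D$ is
integrally closed and $a$ divides $b^2$ whenever $b/a$ is almost integral over $D$. The last
condition says that $(D+D\alpha)^v$ is a ring for each almost integral element $\alpha$. We deduce
this from a criterion for an arbitrary ring extension $A\subseteq B$: the ring $A[[X]]$ is integrally
closed in $B[[X]]$ if and only if $A$ is integrally closed in $B$ and the conductor of each element
of $B$ is a radical ideal of $A$. The same condition on $D$ governs power series in several
variables, Hahn series and, for perfect domains, Witt vectors. We give applications to
P$\star$MDs, $v$--domains, one-dimensional domains and pullbacks. Finally, we prove that the integral
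closedness of the power series ring ascends and descends along algebraic field extensions.
\end{abstract}

\section{Introduction}

The multiplicative theory of ideals, founded by H.~Pr\"ufer \cite{Prufer} and W.~Krull \cite{Krull}
and presented by means of star operations in R.~Gilmer's book \cite{Gilmer}, arranges integral
domains in a hierarchy. Pr\"ufer $v$--multiplication domains (P$v$MDs) and completely integrally
closed domains are $v$--domains, and $v$--domains are integrally closed. From the beginning, the theory
has asked which of these properties pass from a domain to its standard extensions, and back.
M.~Fontana, P.~Jara and E.~Santos \cite{FJS} pursued this question for the semistar operations of
A.~Okabe and R.~Matsuda \cite{OM}. They characterized Pr\"ufer $\star$--multiplication domains
(P$\star$MDs) by the equality of a Nagata ring and a Kronecker function ring. They also split the
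P$\star$MD property into an integral closedness condition and a condition on uppers to zero, and they
proved its ascent and descent along algebraic field extensions.

For polynomial extensions, the Kronecker function ring takes care of integral closedness: if $D$ is
integrally closed with quotient field $K$, then $D[X]$ is the intersection of $K[X]$ with the B\'ezout
domain $\Kr(D,b)$. For power series this method is not available, and ascent fails. Following
A.~Seidenberg \cite{Seidenberg}, J.~Ohm \cite[Theorem 0.1]{Ohm} established the implications
\[
\begin{array}{rcl}
D \mbox{ completely integrally closed} &\Rightarrow& D[[X]] \mbox{ integrally closed}\\[2pt]
&\Rightarrow& D \mbox{ integrally closed, and}\\
&& \bigcap_n a^nD=0 \mbox{ for each nonunit } a\in D,
\end{array}
\]
and he showed that neither of them can be reversed (cf.\ also \cite[Section 13]{Gilmer}). This left
the problem of determining the domains for which $D[[X]]$ is integrally closed. The problem was taken
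up by J.~Watkins \cite{Watkins}. D.F.~Anderson, D.~Dobbs and M.~Roitman \cite{ADR} solved the
corresponding problem for the weaker property of $n$--root closedness. They deduced that this property
ascends for Mori domains and that, for a Pr\"ufer domain $D$, the ring $D[[X]]$ is root closed exactly
when $D$ is completely integrally closed. Ohm's implications remain the standard tool in the study of
power series over P$v$MDs \cite{AAZ}. There has been progress on other ascent problems for power series
(cf.\ for instance \cite{PT}, \cite{JP} and \cite{Bayart}), but to our knowledge no necessary and
sufficient condition for $D[[X]]$ to be integrally closed has been given.

The main purpose of this paper is to solve this problem. We prove (Theorem~\ref{main}):

\medskip
{\it The ring $D[[X]]$ is integrally closed if and only if $D$ is integrally closed and $a$ divides
$b^2$ in $D$ whenever $b/a$ is almost integral over $D$.}
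\medskip

\noindent Both of Ohm's implications can be read from this statement. Replacing $b^2$ by $b$ gives the
definition of a completely integrally closed domain, and taking $b=1$ gives his necessary condition.

In Section 3 we first prove a relative theorem, with no hypothesis on the rings involved
(Theorem~\ref{relative}):

\medskip
{\it For a ring extension $A\subseteq B$, the ring $A[[X]]$ is integrally closed in $B[[X]]$ if and only
if $A$ is integrally closed in $B$ and $(A:_A\beta)$ is a radical ideal for each $\beta\in B$.}
\medskip

\noindent Conditions of this kind already govern root closedness in \cite{ADR}, and we obtain their
necessity by the method of Seidenberg and Ohm. What is new is their sufficiency for integral equations
of every degree. The difficulty is that the equations satisfied by the successive coefficients of an
integral series are not monic, and their leading coefficients may change at every step. We show that,
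over a reduced ring, a suitable localization stops this change. This gives a version of Eisenstein's
theorem on the denominators of algebraic series (Lemma~\ref{eisenstein}), which we then apply modulo
the conductor of the series.

It follows that the integral closedness of a power series ring does not depend on the number of
variables. The same condition also characterizes the integrally closed rings of Hahn series and of
Witt vectors. Among the applications, we show that every one-dimensional integrally closed domain has
an integrally closed power series ring. We also show that, for a P$\star$MD $D$, the ring
$D^\star[[X]]$ is integrally closed exactly when $D^\star$ is completely integrally closed.

In Section 4 we prove the power series counterpart of the theorems on field extensions in \cite{FJS}.
If $T$ is the integral closure of an integrally closed domain $D$ in an algebraic extension of its
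quotient field, then $T[[X]]$ is integrally closed if and only if $D[[X]]$ is. This holds although
$T[[X]]$ need not even be algebraic over $D[[X]]$.

Our general reference is \cite{Gilmer}. The definitions and elementary facts that we need are
collected in Section 2.

\section{Background results}

All rings are commutative with identity. Throughout, $D$ is an integral domain with quotient field $K$.
For nonzero $D$--submodules $E,F$ of $K$ we set
\[
(E:F):=\{z\in K\mid zF\subseteq E\},\qquad E^v:=(D:(D:E)).
\]

An element $\alpha\in K$ is \emph{almost integral} over $D$ if there is a nonzero $d\in D$ such that
$d\alpha^n\in D$ for all $n\geq0$. These elements form a ring $\hD$, the \emph{complete integral
closure} of $D$, which contains the integral closure of $D$. The domain $D$ is \emph{completely
integrally closed} if $\hD=D$. In general $\hD$ is not completely integrally closed. It contains the
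\emph{pseudo-integral closure} \cite{AHZ}
\[
D^{[v]}:=\bigcup\{(H^v:H^v)\mid H \mbox{ is a nonzero finitely generated fractional ideal}\},
\]
and $D$ is a \emph{$v$--domain} if $D^{[v]}=D$. Thus completely integrally closed domains are
$v$--domains, and $v$--domains are integrally closed. We say that $D$ is \emph{root closed} if
$\alpha\in K$ and $\alpha^n\in D$, for some $n\geq1$, imply $\alpha\in D$.

We will often use the following fact: an intersection of [completely] integrally closed subrings of a
field is [completely] integrally closed.

A \emph{semistar operation} on $D$ is a closure operation $E\mapsto E^\star$ on the nonzero
$D$--submodules of $K$ such that $(xE)^\star=xE^\star$ for $0\neq x\in K$. The domain $D$ is a
\emph{P$\star$MD} if, for each nonzero finitely generated ideal $H$, there is a finitely generated
$H'\subseteq(D:H)$ with $(HH')^\star=D^\star$. The only result on this class that we need is the
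following.

\begin{lemma}[\cite{FJS}]\label{fjs}
If $D$ is a P$\star$MD, then the overring $D^\star$ is a P$v$MD, and hence a $v$--domain. \qed
\end{lemma}

Let $A$ be a ring and $G$ a totally ordered abelian group. We denote by $A((G))$ the ring of
\emph{Hahn series} $f=\sum_{\gamma\in G}f_\gamma X^\gamma$, where $f_\gamma\in A$ and the set of
$\gamma$ with $f_\gamma\neq0$ is well ordered. The least such $\gamma$ is $\ord(f)$, and
$\ord(0):=\infty$. We write
\[
f_{<\gamma}:=\sum_{\delta<\gamma}f_\delta X^\delta .
\]
The series of nonnegative order form a subring $A[[G^+]]$, on which the constant term is a ring
homomorphism to $A$. A ring homomorphism $A\to B$ acts on series coefficientwise. The ring $K((G))$ is a
field, so it contains the quotient field of $D((G))$. For $G=\Z$ we have $A[[G^+]]=A[[X]]$.

The next lemma is classical for ordinary power series \cite[Section 13]{Gilmer} (cf.\ \cite{Ribenboim}
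for generalized ones). We include the short proof.

\begin{lemma}\label{cic}
If $D$ is completely integrally closed, then so is $D((G))$.
\end{lemma}

\begin{proof}
Let $f\in K((G))$ and $0\neq h\in D((G))$ be such that $hf^n\in D((G))$ for all $n\geq0$. Suppose that
$f\notin D((G))$, and let $\gamma$ be the least exponent with $f_\gamma\notin D$. Then
$f_{<\gamma}\in D((G))$, so $h(f-f_{<\gamma})^n\in D((G))$ by the binomial formula. The lowest
coefficient of this series is $df_\gamma^n$, where $d$ is the lowest coefficient of $h$. Hence
$f_\gamma\in\hD=D$, a contradiction.
\end{proof}

We fix once and for all the series $u,w\in t\Z[[t]]$ defined recursively by
\[
u-u^2=t,\qquad w+3w^2+3w^3=t .
\]
Both have linear term $t$, and
\begin{equation}\label{roots}
(1-2u)^2=1-4t,\qquad (1+3w)^3=1+9t .
\end{equation}
If $a$ and $\beta$ are elements of a ring, then $y:=a\,u(\beta X)=a\beta X+\cdots$ satisfies
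\begin{equation}\label{quadratic}
y^2-ay+a^2\beta X=0 .
\end{equation}

Let $A\subseteq B$ be a ring extension. The \emph{conductor} of an element $\beta\in B$ is the ideal
$(A:_A\beta):=\{a\in A\mid a\beta\in A\}$. We say that $A\subseteq B$ \emph{has radical conductors} if
all these ideals are radical, that is, if
\[
a\in A,\quad \beta\in B,\quad a^2\beta\in A\quad\Rightarrow\quad a\beta\in A .
\]

\begin{lemma}\label{conductor}
Assume that $A$ is integrally closed in $B$ and that $A\subseteq B$ has radical conductors. For a subset
$\Sigma$ of $B$ set
\[
J:=\{a\in A\mid a\Sigma\subseteq A\},\qquad C:=\{\beta\in B\mid J\beta\subseteq A\}.
\]
Then:

{\bf (a)} $C$ is a subring of $B$ containing $A$ and $\Sigma$, and $J$ is an ideal of $C$;

{\bf (b)} $A/J$ is integrally closed in $C/J$, and both rings are reduced.
\end{lemma}

\begin{proof}
(a) Clearly $C$ is an $A$--submodule of $B$ containing $A$ and $\Sigma$. Let $a\in J$ and
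$\beta,\beta'\in C$. Then $a^2\beta\beta'\in A$, and so $a\beta\beta'\in A$. Thus $C$ is a ring. Taking
$\beta'\in\Sigma$, we see that the element $a\beta$ of $A$ belongs to $J$.

(b) If the class of $\beta\in C$ is integral over $A/J$, then $h(\beta)\in J\subseteq A$ for a monic
polynomial $h$ over $A$. Hence $\beta$ is integral over $A$, and $\beta\in A$. In particular, the
nilpotent elements of $C/J$ lie in $A/J$. The latter ring is reduced, since
$J=\bigcap_{\sigma\in\Sigma}(A:_A\sigma)$ is a radical ideal of $A$.
\end{proof}

\section{Characterization of integrally closed power series rings}

In this section we prove the two theorems stated in the Introduction and derive their first
consequences.

Eisenstein's theorem says that the denominators of an algebraic series in $\mathbb{Q}[[X]]$ involve only
finitely many primes. We begin with an analogue for reduced rings. No separability or finiteness
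assumption is needed.

\begin{lemma}\label{eisenstein}
Let $A$ be a nonzero reduced ring which is integrally closed in a ring $B$, and let $f\in B((G))$ be
integral over $A((G))$. Then there is a nonzero $s\in A$ such that, for each $\gamma\in G$, we have
$s^mf_\gamma\in A$ for some $m$ depending on $\gamma$.
\end{lemma}

\begin{proof}
We may assume that $f\neq0$. Fix a monic polynomial $F\in A((G))[Y]$ with $F(f)=0$. If $0\neq s\in A$,
then $A_s:=A[1/s]$ is a nonzero reduced ring, integrally closed in $B_s$. We use the same letters for
$f$, $F$ and their images over $B_s$. We have to find $s\neq0$ such that all the coefficients of $f$ lie
in $A_s$.

For a nonzero polynomial $H=\sum_jH_jY^j\in A_s((G))[Y]$, let $e(H)$ be the least of the orders
$\ord(H_j)$. The coefficients of $X^{-e(H)}H$ lie in $A_s[[G^+]]$. Taking their constant terms, we obtain
a nonzero polynomial $\init(H)\in A_s[Y]$.

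Call a pair $(s,\gamma)$ \emph{admissible} if $0\neq s\in A$, $\gamma\in G$ and
$f_{<\gamma}\in A_s((G))$. For instance, $(1,\ord(f))$ is admissible. For an admissible pair set
\[
H_{s,\gamma}(Y):=F(f_{<\gamma}+X^\gamma Y)\in A_s((G))[Y],\qquad h_{s,\gamma}:=\init(H_{s,\gamma}).
\]
Note that $H_{s,\gamma}\neq0$, because $F$ is monic. The series
$X^{-\gamma}(f-f_{<\gamma})\in B_s[[G^+]]$ is a root of $H_{s,\gamma}$ and has constant term $f_\gamma$.
Therefore
\begin{equation}\label{initial}
h_{s,\gamma}(f_\gamma)=0\quad\mbox{in } B_s .
\end{equation}
In particular, $h_{s,\gamma}$ has positive degree. Choose an admissible pair $(s,\gamma)$ for which
$r:=\deg h_{s,\gamma}$ is as small as possible, and let $c$ be the leading coefficient of $h_{s,\gamma}$.

\medskip
{\bf Claim 1.} {\it We may assume that $c$ is a unit of $A_s$.}

Write $c=c'/s^k$ with $c'\in A$. Since $c\neq0$, the element $s':=sc'$ is nonzero. The pair $(s',\gamma)$
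is admissible, and $H_{s',\gamma}$ is the image of $H_{s,\gamma}$. The image of $c$ in the nonzero ring
$A_{s'}$ is a unit, so it is not zero. Hence $e(H_{s',\gamma})=e(H_{s,\gamma})$, and $h_{s',\gamma}$ is
the image of $h_{s,\gamma}$. It has degree $r$ and its leading coefficient is a unit. We replace $s$ by
$s'$.

\medskip
{\bf Claim 2.} {\it If $\gamma'\geq\gamma$ and $(s,\gamma')$ is admissible, then $h_{s,\gamma'}$ has
degree $r$ and leading coefficient $c$.}

Set $e:=e(H_{s,\gamma})$, $P:=X^{-e}H_{s,\gamma}$ and $\delta:=\gamma'-\gamma\geq0$. Write
$f_{<\gamma'}=f_{<\gamma}+X^\gamma z$, with $z\in A_s[[G^+]]$, and expand
\[
P(z+Y)=\sum_jP_jY^j,\qquad P_j\in A_s[[G^+]].
\]
Taking constant terms in this polynomial gives $h_{s,\gamma}(z_0+Y)$, which has degree $r$ and leading
coefficient $c$. So $P_r$ has constant term $c$, and $\ord(P_j)>0$ for $j>r$. Now
\[
X^{-e}H_{s,\gamma'}(Y)=P(z+X^\delta Y)=\sum_jP_jX^{j\delta}Y^j .
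\]
Here the coefficient of $Y^r$ has lowest term $cX^{r\delta}$, while the coefficient of $Y^j$ has order
greater than $r\delta$ for $j>r$. Hence $\deg h_{s,\gamma'}\leq r$ and, if equality holds, the leading
coefficient of $h_{s,\gamma'}$ is $c$. Equality does hold, by the choice of $r$.

\medskip
Suppose now that some coefficient of $f$ does not lie in $A_s$, and let $\gamma'$ be the least exponent
for which this happens. Then $\gamma'\geq\gamma$ and $(s,\gamma')$ is admissible. By (\ref{initial}) and
the two claims, $f_{\gamma'}$ is a root of the monic polynomial $c^{-1}h_{s,\gamma'}\in A_s[Y]$. Since
$A_s$ is integrally closed in $B_s$, we get $f_{\gamma'}\in A_s$, a contradiction.
\end{proof}

\begin{theorem}\label{relative}
Let $A\subseteq B$ be a ring extension and let $G$ be a nonzero totally ordered abelian group. The
following are equivalent:
\begin{enumerate}
\item $A[[X]]$ is integrally closed in $B[[X]]$;
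\item $A$ is integrally closed in $B$, and $A\subseteq B$ has radical conductors;
\item $A((G))$ is integrally closed in $B((G))$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf (i) $\Rightarrow$ (ii).} The first assertion follows from $A[[X]]\cap B=A$. Let $a\in A$ and
$\beta\in B$ be such that $a^2\beta\in A$. By (\ref{quadratic}), the series $a\,u(\beta X)$ is integral over
$A[[X]]$. So it belongs to $A[[X]]$, and its coefficient $a\beta$ belongs to $A$.

\medskip
{\bf (ii) $\Rightarrow$ (iii).} Let $f\in B((G))$ be integral over $A((G))$, let $\Sigma$ be the set of
its coefficients, and let $J$ and $C$ be as in Lemma~\ref{conductor}. Then $f\in C((G))$, and we have to
show that $J=A$.

Suppose that $J\neq A$. The ring $A/J$ is nonzero, reduced and integrally closed in $C/J$, and the image
of $f$ in $(C/J)((G))$ is integral over $(A/J)((G))$. By Lemma~\ref{eisenstein} there is
$s\in A\setminus J$ such that, for each $\gamma$, we have $s^mf_\gamma\in A+J=A$ for some $m$. Since
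$(A:_Af_\gamma)$ is a radical ideal, it follows that $sf_\gamma\in A$ for every $\gamma$. This means that
$s\in J$, a contradiction.

\medskip
{\bf (iii) $\Rightarrow$ (i).} Fix $\gamma>0$ in $G$ and identify $B[[X]]$ with the subring
$B[[X^\gamma]]$ of $B((G))$. Its intersection with $A((G))$ is $A[[X^\gamma]]$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $D$ be an integral domain, $G$ a nonzero totally ordered abelian group and $n\geq1$. The following
are equivalent:
\begin{enumerate}
\item $D[[X]]$ is integrally closed;
\item $D$ is integrally closed and $D[[X]]$ is root closed;
\item $D$ is integrally closed and $(D:_D\alpha)$ is a radical ideal, for each $\alpha\in\hD$;
\item $D$ is integrally closed and $(D+D\alpha)^v$ is a ring, for each $\alpha\in\hD$;
\item $D$ is integrally closed and $a$ divides $b^2$ in $D$, whenever $a,b\in D$, $a\neq0$ and
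$b/a\in\hD$;
\item $D((G))$ is integrally closed;
\item $D[[X_1,\dots,X_n]]$ is integrally closed.
\end{enumerate}
When these conditions hold, $\hD$ is completely integrally closed and coincides with $D^{[v]}$.
\end{theorem}

\begin{proof}
{\bf (i) $\Rightarrow$ (ii).} This is clear, since $D=D[[X]]\cap K$.

\medskip
{\bf (ii) $\Rightarrow$ (iii).} Let $\alpha\in\hD$ and $a\in D$ be such that $a^2\alpha\in D$. Choose a
nonzero $d\in D$ with $d\alpha^k\in D$ for all $k$, and set
\[
y_2:=a(1-2u(\alpha X)),\qquad y_3:=a(1+3w(\alpha X)).
\]
Since $dy_2$ and $dy_3$ lie in $D[[X]]$, both series belong to the quotient field of $D[[X]]$. By
(\ref{roots}),
\[
y_2^2=a^2-4a^2\alpha X\in D[[X]],\qquad y_3^3=a^3+9a^3\alpha X\in D[[X]].
\]
Hence $y_2,y_3\in D[[X]]$. Their coefficients of $X$ are $-2a\alpha$ and $3a\alpha$, so $a\alpha\in D$.

\medskip
{\bf (iii) $\Rightarrow$ (iv).} Let $\alpha\in\hD$ and $I:=(D:_D\alpha)=(D:D+D\alpha)$. If $a\in I$, then
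$a^2\alpha^2\in D$. Since $\alpha^2\in\hD$, we get $a\alpha^2\in D$. Thus
\begin{equation}\label{stable}
\alpha I\subseteq I .
\end{equation}
If $\beta\in(D:I)$ and $a\in I$, then $\beta a\in D$ and $(\beta a)\alpha=\beta(a\alpha)\in D$, so that
$\beta a\in I$. Therefore $(D+D\alpha)^v=(D:I)=(I:I)$, which is a ring.

\medskip
{\bf (iv) $\Rightarrow$ (v).} Let $\alpha:=b/a\in\hD$. Then $a\in(D:D+D\alpha)$ and
$\alpha^2\in(D+D\alpha)^v$. Hence $b^2/a=a\alpha^2\in D$.

\medskip
{\bf (v) $\Rightarrow$ (iii).} Let $\alpha\in\hD$ and $0\neq a\in D$ be such that $a^2\alpha\in D$.
Applying (v) to the fraction $(a^2\alpha)/a^2$, we get $(a\alpha)^2\in D$. Since $D$ is integrally closed,
$a\alpha\in D$.

\medskip
{\bf (iii) $\Rightarrow$ (vi).} We show first that $\hD$ is completely integrally closed. Let $\beta\in K$
and $0\neq d\in\hD$ be such that $d\beta^k\in\hD$ for all $k\geq0$. After multiplying $d$ by a nonzero
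element of $D$, we may assume that $d\in D$ and $d\beta\in D$. Then
\[
d^k(d\beta^k)=d(d\beta)^k\in D .
\]
The conductor of $d\beta^k\in\hD$ is radical, so $d^2\beta^k\in D$ for all $k$. Hence $\beta\in\hD$.

By Lemma~\ref{cic}, the domain $\hD((G))$ is integrally closed. So it contains the integral closure of
$D((G))$. By Theorem~\ref{relative} ((ii) $\Rightarrow$ (iii)), the ring $D((G))$ is integrally closed in
$\hD((G))$. Therefore $D((G))$ is integrally closed.

\medskip
{\bf (iii) $\Rightarrow$ (vii).} Apply the previous implication to $\Z^n$ with the lexicographic order.
As $\mathbb{N}^n$ is well ordered, the factorial ring $K[[X_1,\dots,X_n]]$ is a subring of the field
$K((\Z^n))$, and
\[
D[[X_1,\dots,X_n]]=D((\Z^n))\cap K[[X_1,\dots,X_n]] .
\]

\medskip
{\bf (vi) $\Rightarrow$ (i)} and {\bf (vii) $\Rightarrow$ (i).} For $\gamma>0$ in $G$ we have
$D[[X^\gamma]]=D((G))\cap K[[X^\gamma]]$. Similarly, $D[[X_1]]=D[[X_1,\dots,X_n]]\cap K[[X_1]]$.

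\medskip
It remains to prove that $\hD\subseteq D^{[v]}$. If $\alpha\in\hD$ and $H:=D+D\alpha$, then $H^v$ is a ring
containing $\alpha$, and so $\alpha\in(H^v:H^v)$.
\end{proof}

\begin{remark}\label{remarks}
{\bf (1)} If $D$ is integrally closed and $D[[X]]$ is not, then by (iii) and (\ref{quadratic}) the failure
is always witnessed by a root of a polynomial $Y^2-aY+bX$, with $a,b\in D$.

{\bf (2)} J.~Coykendall and T.~Dutta \cite{CD} call $\alpha\in K$ \emph{$\Omega$--almost integral} if, for
each nonzero $a\in(D:_D\alpha)$, there is $m\geq1$ such that $a^m\alpha^k\in D$ for all $k$. If $D$ is
integrally closed, this gives $(a\alpha^2)^m\in D$, and hence $a\alpha^2\in D$. Conversely, (\ref{stable})
gives $a\alpha^k\in D$ for all $k$. Therefore \emph{$D[[X]]$ is integrally closed if and only if $D$ is
integrally closed and every almost integral element is $\Omega$--almost integral.}

{\bf (3)} Every ideal of a von Neumann regular ring is radical. So, if $A$ is such a ring,
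Theorem~\ref{relative} says that $A[[X]]$ is integrally closed in $B[[X]]$ as soon as $A$ is integrally
closed in $B$.
\end{remark}

We turn to the classes of domains defined by star operations. Part (b) of the next result extends to
P$\star$MDs the theorem on Pr\"ufer domains in \cite{ADR}.

\begin{corollary}\label{vdomain}
{\bf (a)} If $D$ is a $v$--domain, then $D[[X]]$ is integrally closed if and only if $D$ is completely
integrally closed.

{\bf (b)} If $D$ is a P$\star$MD, then $D^\star[[X]]$ is integrally closed if and only if $D^\star$ is
completely integrally closed.

{\bf (c)} For any $D$, the ring $D[[X]]$ is a $v$--domain if and only if $D$ is completely integrally
closed. In particular, $D$ is completely integrally closed if $D[[X]]$ is a P$\star$MD for some star
operation $\star$.
\end{corollary}

\begin{proof}
If $D$ is completely integrally closed, then so is $D[[X]]=D((\Z))\cap K[[X]]$, by Lemma~\ref{cic}. This
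gives all the ``if'' parts. The ``only if'' part of (a) follows from the equality $\hD=D^{[v]}$ in
Theorem~\ref{main}, and (b) follows from (a) and Lemma~\ref{fjs}.

For (c), assume that $S:=D[[X]]$ is a $v$--domain. Then $S$ is integrally closed. Let $\alpha\in\hD$,
$I:=(D:_D\alpha)$ and $H:=S+S\alpha$. We have $(S:H)=I[[X]]$, so $\alpha(S:H)\subseteq(S:H)$ by
(\ref{stable}). It follows that $\alpha H^v\subseteq H^v$, where $v$ is taken over $S$. Hence
$\alpha\in S\cap K=D$. The last assertion follows from Lemma~\ref{fjs}.
\end{proof}

We do not determine here the completely integrally closed domains for which $D[[X]]$ is a P$v$MD. Outside
the class of $v$--domains, on the other hand, ascent holds in many cases where $D$ is not completely
integrally closed.

\begin{corollary}\label{dimone}
Let $D$ be an integrally closed domain. Then $D[[X]]$ is integrally closed in each of the following cases:

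{\bf (a)} $D$ is an intersection of localizations at prime ideals of height one, for instance if $D$ has
Krull dimension one or $t$--dimension one;

{\bf (b)} $D$ is a Mori domain, i.e.\ it satisfies the ascending chain condition on integral divisorial
ideals.
\end{corollary}

\begin{proof}
We use Remark~\ref{remarks} (2). Let $\alpha\in\hD$, let $0\neq d\in D$ be such that $d\alpha^k\in D$ for
all $k$, and let $0\neq a\in(D:_D\alpha)$.

(a) Since $(\bigcap_PD_P)[[X]]=\bigcap_PD_P[[X]]$, we may assume that $D$ is local of dimension one. If
$a$ is a unit, then $\alpha\in D$. Otherwise $a^m\in dD$ for some $m\geq1$, and so $a^m\alpha^k\in D$ for
all $k$.

(b) The chain of ideals $(d,d\alpha,\dots,d\alpha^m)^v$ is stationary. So there is $m\geq1$ such that all
the powers of $\alpha$ lie in $(1,\alpha,\dots,\alpha^m)^v$. As $a^m$ multiplies $1,\alpha,\dots,\alpha^m$
into $D$, we get $a^m\alpha^k\in D$ for all $k$.
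\end{proof}

Our next goal is to apply the criterion to pullbacks.

\begin{proposition}\label{pullback}
Let $T$ be a completely integrally closed domain, $I$ a nonzero proper ideal of $T$, and
$\varphi:T\to T/I$ the canonical map. Let $A$ be a subring of $T/I$ and set $D:=\varphi^{-1}(A)$. Then
$D[[X]]$ is integrally closed if and only if $A$ is integrally closed in $T/I$ and $A\subseteq T/I$ has
radical conductors.

If $I$ is maximal, this happens if and only if $A$ is a field which is algebraically closed in $T/I$.
\end{proposition}

\begin{proof}
Since $IT\subseteq D$, the two domains have the same quotient field and $\hD=T$. Hence $D$ is integrally
closed if and only if it is integrally closed in $T$, that is, if and only if $A$ is integrally closed in
$T/I$. For $\alpha\in T$, the ideal $(D:_D\alpha)$ is the inverse image of $(A:_A\varphi(\alpha))$. So the
first statement follows from Theorem~\ref{main} ((i) $\Leftrightarrow$ (iii)).

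Let $T/I$ be a field. If $A\subseteq T/I$ has radical conductors and $0\neq a\in A$, then
$a^2a^{-2}\in A$ gives $a^{-1}\in A$. Conversely, every ideal of a field is radical.
\end{proof}

\begin{example}
{\bf (a)} Let $k$ be a field, $T:=k(x)[[y]]$ and $D:=k+yT$. By Proposition~\ref{pullback}, $D[[X]]$ is
integrally closed, although $\hD=T\neq D$. On the other hand, for the two-dimensional valuation domain
$V:=k[x]_{(x)}+yT$, the ring $V[[X]]$ is not integrally closed. Thus the dimension bound in
Corollary~\ref{dimone} (a) is sharp.

\medskip
{\bf (b)} \emph{In Corollary~\ref{dimone} (b), the ascending chain condition on principal ideals is not
enough.} Let
\[
D:=k[x,x^2y]+z\,k[x,y,z].
\]
The polynomial ring $k[x,x^2y]$ is integrally closed in its quotient field $k(x,y)$, so $D$ is integrally
closed. Comparing degrees, we see that $D$ satisfies the ascending chain condition on principal ideals. In
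particular, it satisfies Ohm's necessary condition. The element $y$ is almost integral over $D$, and
$x^2y\in D$ while $xy\notin D$. Hence $D[[X]]$ is not integrally closed. Explicitly, $x\,u(yX)$ belongs to
its integral closure but not to $D[[X]]$.
\end{example}

We close this section with the analogue of Theorem~\ref{main} in mixed characteristic. Let $A$ be a perfect
ring of characteristic $p$. We recall the following facts on the ring $W(A)$ of Witt vectors
\cite[Chapter II]{Serre}. It is $p$--adically complete, $p$ is a nonzerodivisor, and $W(A)/pW(A)=A$. There is
a multiplicative section $a\mapsto[a]$, and each element is uniquely a sum $\sum_{n\geq0}[f_n]p^n$ with
$f_n\in A$. Homomorphisms of perfect rings act on the coefficients $f_n$. If $K$ is a perfect field, then
$W(K)$ is a discrete valuation ring.

K.~Shimomoto \cite{Shimomoto} proved that $W(D)$ is integrally closed for perfect integrally closed domains
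$D$ satisfying an additional hypothesis. The exact condition is the following.

\begin{theorem}\label{witt}
Let $D$ be a perfect domain of characteristic $p>0$. Then $W(D)$ is integrally closed if and only if $D$
satisfies the equivalent conditions of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Assume that $D$ satisfies (iii). The proofs of Lemma~\ref{cic}, of Lemma~\ref{eisenstein} and of
Theorem~\ref{relative} ((ii) $\Rightarrow$ (iii)) use only four operations on series: truncation,
multiplication and division by powers of $X$, reduction modulo $X$, and the coefficientwise action of ring
homomorphisms. They therefore apply to the expansions $\sum[f_n]p^n$, with $p$ in place of $X$ and exponents
in $\mathbb{N}$, provided that all the coefficient rings that occur are perfect. (In
Lemma~\ref{eisenstein}, start from the admissible pair $(1,0)$. In Lemma~\ref{cic}, note that an almost
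integral element lies in the discrete valuation ring $W(K)$, so it has such an expansion.)

We check that these rings are perfect. This is clear for localizations and reduced quotients of perfect
rings. The ring $\hD$ is perfect, because $d\alpha^k\in D$ implies $d^{1/p}(\alpha^{1/p})^k\in D$. The ring
$C$ of Lemma~\ref{conductor}, formed for $D\subseteq\hD$, is perfect as well. Indeed, if $\beta\in C$ and
$a\in J$, then $(a\beta^{1/p})^p=a^p\beta\in D$, and so $a\beta^{1/p}\in D$.

Since $\hD$ is completely integrally closed, we conclude that $W(\hD)$ is integrally closed and that $W(D)$
is integrally closed in $W(\hD)$. Hence $W(D)$ is integrally closed.

\medskip
Conversely, assume that $W(D)$ is integrally closed. Let $\alpha\in K$ be a root of a monic polynomial over
$D$, and let $\alpha=\alpha_1,\dots,\alpha_m$ be its roots, with multiplicities, in an algebraic closure
$\Omega$ of $K$. Let $P$ be the perfect closure of $\mathbb{F}_p[x_1,\dots,x_m]$. The polynomial
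$\prod_i(Y-[x_i])$ is fixed by the symmetric group $S_m$, so its coefficients lie in $W(P^{S_m})$. The ring
$P^{S_m}$ is the perfect closure of the ring of symmetric polynomials. Hence the homomorphism $P\to\Omega$,
$x_i\mapsto\alpha_i$, maps it into $D$, and $[\alpha]$ is integral over $W(D)$. Writing $\alpha=b/a$ with
$a,b\in D$, we see that $[\alpha]=[b]/[a]$ lies in the quotient field of $W(D)$. So $[\alpha]\in W(D)$ and
$\alpha\in D$. Thus $D$ is integrally closed.

Finally, let $\alpha\in\hD$ and $a\in D$ be such that $a^2\alpha\in D$, and set
$y:=[a]\,u(p[\alpha])\in W(K)$. If $0\neq d\in D$ and $d\alpha^k\in D$ for all $k$, then $[d]y\in W(D)$.
Moreover,
\[
y^2-[a]y+p[a^2\alpha]=0 .
\]
Hence $y\in W(D)$. Since $y\equiv p[a\alpha]$ modulo $p^2W(K)$, we get $a\alpha\in D$. This proves (iii).
\end{proof}

\section{Passing through field extensions}

Let $D$ be integrally closed and let $T$ be its integral closure in an algebraic extension $L$ of $K$. Then
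$D$ is a P$v$MD if and only if $T$ is. This result goes back to Pr\"ufer and Krull for the ascent, and it is
extended to semistar operations in \cite{FJS}. In this section we prove that the integral closedness of the
power series ring behaves in the same way.

Descent holds for arbitrary field extensions.

\begin{proposition}\label{descent}
Let $K\subseteq L$ be a field extension, let $T$ be a subring of $L$ and set $D:=T\cap K$. If $T[[X]]$ is
integrally closed, then so is $D[[X]]$.
\end{proposition}

\begin{proof}
Inside the field $L((\Z))$ we have $D[[X]]=T[[X]]\cap K[[X]]$.
\end{proof}

Ascent cannot be obtained by regarding $T[[X]]$ as an integral closure of $D[[X]]$. For instance, the series
$\sum_{n\geq1}2^{1/n}X^n$ has infinitely many conjugates under the absolute Galois group of $\mathbb{Q}$, so
it is transcendental over $\mathbb{Q}[[X]]$. However, Theorem~\ref{main} reduces the question to series whose
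coefficients lie in a finite extension of $K$.

\begin{theorem}\label{ascent}
Let $D$ be an integrally closed domain with quotient field $K$, let $L$ be an algebraic extension of $K$, and
let $T$ be the integral closure of $D$ in $L$. Then $D[[X]]$ is integrally closed if and only if $T[[X]]$ is
integrally closed.
\end{theorem}

\begin{proof}
The ``if'' part is Proposition~\ref{descent}. Assume that $D[[X]]$ is integrally closed. The domain $T$ is
integrally closed, with quotient field $L$. Let $\alpha\in\widehat{T}$ and $a\in T$ be such that
$a^2\alpha\in T$. By Theorem~\ref{main} ((iii) $\Rightarrow$ (i)), it is enough to show that $a\alpha$ is
integral over $D$.

Every nonzero ideal of $T$ contains a nonzero element of $D$. So there is $0\neq d\in D$ with
$d\alpha^k\in T$ for all $k$. Let $N$ be a finite normal extension of $K$ containing $a$ and $\alpha$, and set
\[
y:=a\,u(\alpha X)\in N[[X]].
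\]
The coefficients of $dy$ are integral over $D$. Since $a$ and $a^2\alpha$ are integral over $D$, equation
(\ref{quadratic}) shows that $y$ is integral over $D[[X]]$.

Let $q$ be the degree of inseparability of $N$ over $K$. Let $\sigma_1,\dots,\sigma_m$ be the list of the
$K$--automorphisms of $N$, each repeated $q$ times, and let them act coefficientwise on $N[[X]]$. Write
\[
\prod_{i=1}^m(Y-\sigma_iy)=\sum_{j=0}^m(-1)^je_jY^{m-j}.
\]

{\bf Claim.} {\it Each $e_j$ belongs to $D[[X]]$.}

The product over the distinct automorphisms has coefficients in $N_0[[X]]$, where $N_0$ is their fixed field.
The integer $q$ is $1$ or a power of the characteristic, and $N_0^q\subseteq K$. Hence $e_j\in K[[X]]$. The
coefficients of $d^je_j$ are integral over $D$ and lie in $K$, so $d^je_j\in D[[X]]$. Thus $e_j$ belongs to
the quotient field of $D[[X]]$. It is integral over $D[[X]]$, because each $\sigma_iy$ is. The claim follows.

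\medskip
Now $\sigma_iy=\sigma_i(a\alpha)X+\cdots$. So the coefficient of $X^j$ in $e_j$ is the $j$th elementary
symmetric function of $\sigma_1(a\alpha),\dots,\sigma_m(a\alpha)$. By the Claim, the monic polynomial
$\prod_i(Y-\sigma_i(a\alpha))$ has its coefficients in $D$. Therefore $a\alpha$ is integral over $D$.
\end{proof}

Together with Corollary~\ref{vdomain} (b), this gives the following statement in the setting of \cite{FJS}.

\begin{corollary}
Let $D$ be a P$\star$MD with quotient field $K$, and let $T$ be the integral closure of $D^\star$ in an
algebraic extension of $K$. Then $T[[X]]$ is integrally closed if and only if $D^\star$ is completely
integrally closed. \qed
\end{corollary}

\end{document}
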